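\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\ncal}{\mathcal N}
\newcommand{\ecal}{\mathcal E}
\newcommand{\acal}{\mathcal A}
\newcommand{\ccal}{\mathcal C}
\newcommand{\rcal}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
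\newtheorem{prop}[theo]{{\sc Proposition}}
\numberwithin{equation}{section}

\title[Number variance of random zeros]{Number variance of random zeros:\\ arbitrary Borel sets and the optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ncal_N^U$ be the number of common zeros in $U$ of $m$ independent Gaussian holomorphic sections of the $N$-th power of a positive line bundle over a compact K\"ahler manifold of dimension $m$. We prove that for every Borel set $U$, the quotient $\var(\ncal_N^U)/N^{m-1/2}$ converges to a universal constant times the perimeter of $U$, finite or infinite. For piecewise $\ccal^2$ domains, we improve the remainder $O(N^{-1/2+\delta})$ of Shiffman and Zelditch to $O(N^{-1})$, which is optimal. For smooth domains we obtain a complete expansion. We also find the order of the variance uniformly over all Borel sets, and show that the number of zeros in a sequence of sets is asymptotically normal exactly when its variance tends to infinity. For $k<m$ sections, the variance asymptotics hold for sets of finite perimeter but fail for generic Borel sets.
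\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the number of common zeros, in a set $U$, of $m$ independent Gaussian random polynomials of degree $N$ in $m$ complex variables, and its analogue for sections of line bundles. Shiffman and Zelditch \cite{SZ2} proved that for a piecewise smooth domain, its variance grows like $N^{m-1/2}$ times the area of the boundary. We show that this law needs no hypothesis on $U$ (Theorem \ref{borel}), and we determine the true size of the remainder for domains (Theorem \ref{domain}).

The basic example is the ensemble of polynomials $\sum_{|J|\le N}c_J\binom NJ^{1/2}z^J$ with independent standard complex Gaussian coefficients, regarded as sections of $\mathcal O(N)\to\C\mathbb P^m$. In general, let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact connected complex manifold $M$ of dimension $m$. We use the K\"ahler form $\omega=\frac i2\Theta_h$, its distance $d(z,w)$, and its volume form $dV=\omega^m/m!$. The $L^2$ inner product defines a standard Gaussian measure on $H^0(M,L^N)$. For $1\le k\le m$ independent random sections and a Borel set $U\subset M$, let
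$$X_N(U)=\vol_{2m-2k}\big(\{s_1^N=\dots=s_k^N=0\}\cap U\big).$$
When $k=m$ this is the number of zeros in $U$, and we denote it by $\ncal_N^U$. Theorems 1.1 and 1.4 of \cite{SZ2} state that if $U$ is a domain with piecewise $\ccal^2$ boundary and no cusps, then for every $\delta>0$,
\begin{equation}\label{SZ}
\var X_N(U)=N^{2k-m-1/2}\big[\nu_{mk}\vol_{2m-1}(\partial U)+O(N^{-1/2+\delta})\big],
\end{equation}
with universal constants $\nu_{mk}>0$. Our first result covers all sets.

\begin{theo}\label{borel}
For every Borel set $U\subset M$,
$$\lim_{N\to\infty}\frac{\var(\ncal_N^U)}{N^{m-1/2}}=\nu_{mm}\per(U)\in[0,+\infty].$$
\end{theo}

Here $\per(U)$ is the De Giorgi perimeter, the supremum of $\int_U\dv Y\,dV$ over smooth vector fields with $|Y|\le1$. It is positive if and only if $0<\vol(U)<\vol(M)$.

Under the hypotheses of \eqref{SZ}, one might expect the corners to contribute a term of relative order $N^{-1/2}$. They do not.

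\begin{theo}\label{domain}
Let $1\le k\le m$.
\begin{itemize}
\item[i)] If $U$ is a domain with piecewise $\ccal^2$ boundary and no cusps, then
$$\var X_N(U)=N^{2k-m-1/2}\big[\nu_{mk}\vol_{2m-1}(\partial U)+O(N^{-1})\big].$$
\item[ii)] If $\partial U$ is $\ccal^\infty$, there is a complete asymptotic expansion
$$\var X_N(U)\sim N^{2k-m-1/2}\Big[\nu_{mk}\vol_{2m-1}(\partial U)+\sum_{j\ge1}a_j(U)N^{-j}\Big].$$
If $\II$ is the second fundamental form of $\partial U$, then
\begin{equation}\label{a1}
\Big|a_1(U)-\mu_{mk}\int_{\partial U}\big((\tr\II)^2+2|\II|^2\big)\Big|\le C\vol_{2m-1}(\partial U),
\end{equation}
where $\mu_{mk}>0$ is universal and $C$ is independent of $U$.
\end{itemize}
\end{theo}

The hypothesis in (i) is that of \cite{SZ2}: near each boundary point, some $\ccal^2$ chart identifies $\overline U$ with a closed polyhedral cone, that is, with a finite union of convex ones. Domains are understood to be the interiors of their closures. By \eqref{a1}, $a_1(U)>0$ for all small geodesic balls. Hence the remainder in (i) is optimal for every $(M,L,h)$ and every $k$.

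Theorem \ref{borel} rests on an estimate that is uniform in the set. We write $\cum_p$ for the $p$-th cumulant and $U^c=M\smallsetminus U$.

\begin{theo}\label{uniform}
For $N\ge N_0$ and all Borel sets $U\subset M$,
\begin{equation}\label{two}
\var(\ncal_N^U)\asymp N^{2m}\vol\big\{(z,w)\in U\times U^c:\ d(z,w)<N^{-1/2}\big\}.
\end{equation}
Moreover, for each $p\ge3$ and $N\ge N_p$,
\begin{equation}\label{cum}
|\cum_p(\ncal_N^U)|\le C_p\var(\ncal_N^U).
\end{equation}
All constants, including $N_0$ and $N_p$, are independent of $U$.
\end{theo}

\begin{cor}\label{clt}
Let $U_N$ be Borel sets with $0<\vol(U_N)<\vol(M)$. Then
$$\big(\ncal_N^{U_N}-\E\,\ncal_N^{U_N}\big)\big/\var(\ncal_N^{U_N})^{1/2}$$
converges in law to a standard normal variable if and only if $\var(\ncal_N^{U_N})\to\infty$. In particular it converges for every fixed Borel set with $0<\vol(U)<\vol(M)$.
\end{cor}

For zero sets of positive dimension, the full analogue of Theorem \ref{borel} is false.

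\begin{theo}\label{volume}
Let $1\le k<m$ and $v_N(U)=N^{m-2k+1/2}\var X_N(U)$.
\begin{itemize}
\item[i)] If $\per(U)<\infty$, then $v_N(U)\to\nu_{mk}\per(U)$. If also $\per(U)>0$, then $X_N(U)$ is asymptotically normal.
\item[ii)] If $\per(U)=\infty$, then $\limsup v_N(U)=\infty$.
\item[iii)] For a residual family of Borel sets, with respect to the metric $\vol(U\triangle U')$, we have $\liminf v_N(U)=0$ and $\limsup v_N(U)=\infty$.
\end{itemize}
\end{theo}

We now describe earlier work. The perimeter law in dimension one goes back to Forrester and Honner \cite{FH}. On compact manifolds, Shiffman \cite{Sh} expanded the variance of smooth linear statistics in codimension one. Guo \cite{Gu} recently proved asymptotic normality in all codimensions for smooth statistics and for fixed piecewise $\ccal^2$ domains, answering questions from \cite{SZ3}. That paper also extends the leading term of \eqref{SZ} to weighted and conditioned statistics. To our knowledge, the remainder in \eqref{SZ} has not been improved in this setting.

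More is known for the planar Gaussian entire function. Nazarov and Sodin found a Fourier formula for the variance \cite{NS1}. They also proved clustering of the correlation functions, together with a variance lower bound and asymptotic normality for dilates of bounded measurable sets \cite{NS2}. Sodin, Wennman and Yakir \cite{SWY} proved the perimeter law for Jordan domains with rectifiable boundary.

Sets of finite perimeter were treated for determinantal processes in \cite{Li,LMO}, and \cite{ALMO} studies functions of bounded variation in connection with hyperuniform processes. These papers use the nonlocal formula of Bourgain--Brezis--Mironescu and D\'avila \cite{BBM,Da}, and the finite perimeter case of Theorem \ref{borel} follows the same principle. The infinite perimeter case needs a different argument, because the correlation kernel of random zeros changes sign. Theorem \ref{domain}(ii) and Corollary \ref{clt} have determinantal counterparts, due to Charles and Estienne \cite{CE} and to Costin--Lebowitz and Soshnikov \cite{CL,So} respectively.

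Our starting point is the formula of \cite{SZ2} for the pair correlation current. The further ingredients are:
\begin{itemize}
\item A closed formula for the scaling limit of the pair correlation (Proposition \ref{model}), which shows that its second moment vanishes in every codimension. This removes the corner term. That corner terms in the plane are governed by the second moment was observed in \cite{ESW}.
\item A spectral formula for the variance, with an error controlled by the right side of \eqref{two} (Proposition \ref{spectral}). It extends the formula of \cite{NS1}.
\item Clustering of correlations in every dimension. We use the comparison of Gaussian densities from \cite{NS2}, and the reduction to polynomials and B\'ezout's theorem introduced for real fields in \cite{GS} (see also \cite{AGLS}). Uniformity as points collide comes from $L^2$ estimates for $\bar\partial$.
\end{itemize}

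Section \ref{s-back} states the results that we take from \cite{SZ2}, and \S\ref{s-pair} analyzes the pair correlation. We treat domains in \S\ref{s-domain}, Borel sets in \S\ref{s-borel}, and cumulants in \S\ref{s-cum}.

\section{Background}\label{s-back}

Throughout, $n=2m$, $\ep=N^{-1/2}$, and $N$ is large. Constants may depend on $(M,L,h)$ and on fixed indices. They depend on $U$ only where we say so.

\subsection{Expected distribution and pair correlation}
Let $\Pi_N$ be the Szeg\H o kernel of $H^0(M,L^N)$. The expected zero current of one section is
$$\eta_N=\frac N\pi\omega+\frac i{2\pi}\ddbar\log\Pi_N(z,z).$$
By \cite{Ze}, $N^{-1}\eta_N=\omega/\pi+O(N^{-2})$ has a complete $\ccal^\infty$ expansion in powers of $1/N$. By \cite[\S2.1]{SZ2}, the total mass $X_N(M)$ is almost surely constant, and the random measure $X_N$ has expectation $\rho_1dV=\eta_N^k\wedge\omega^{m-k}/(m-k)!$. Thus
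$$\rho_1=N^k\big(\rho_\infty+O(N^{-1})\big),\qquad \rho_\infty=\frac{m!}{\pi^k(m-k)!}.$$
Define
$$\Lambda_N(z,w)=-\log\frac{|\Pi_N(z,w)|^2}{\Pi_N(z,z)\Pi_N(w,w)},\qquad q(t)=\frac1{4\pi^2}\sum_{l\ge1}\frac{e^{-lt}}{l^2},$$
and let $V_N=(i\ddbar)_z(i\ddbar)_w\,q(\Lambda_N)$ off the diagonal. We write $\alpha\boxtimes\beta$ for the form $\alpha(z)\wedge\beta(w)$ on $M\times M$.

\begin{theo}[{\cite[Theorems 3.1 and 3.15]{SZ2}}]\label{pair}
The covariance measure of $X_N$ equals $\kappa_N\,dV\boxtimes dV$ if $k<m$. If $k=m$ it has in addition the measure $\rho_1dV$ on the diagonal. Here $\kappa_N\in L^1(M\times M)$ is given off the diagonal by
\begin{equation}\label{kappaN}
\kappa_N\,dV\boxtimes dV=\sum_{j=1}^k\binom kj V_N^j\wedge(\eta_N\boxtimes\eta_N)^{k-j}\wedge\frac{(\omega\boxtimes\omega)^{m-k}}{(m-k)!^2}.
\end{equation}
\end{theo}

The function $\kappa_N$ is symmetric, and $\kappa_N(z,w)\ge-\rho_1(z)\rho_1(w)$ since the second moment measure is positive. Because $X_N(M)$ is constant,
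\begin{equation}\label{basic}
\var X_N(U)=-\int_U\int_{U^c}\kappa_N\,dV\,dV
\end{equation}
for all Borel sets $U$, and for almost every $z$,
\begin{equation}\label{sumrule}
\int_M\kappa_N(z,w)\,dV(w)=\begin{cases}0&k<m,\\-\rho_1(z)&k=m.\end{cases}
\end{equation}

\subsection{Off-diagonal asymptotics}

\begin{theo}[{\cite{SZ1}, \cite[Theorems 2.4 and 3.16]{SZ2}}]\label{szego}
\
\begin{itemize}
\item[i)] In holomorphic normal coordinates at $z_0$, for all $J,l,b$ and $\delta>0$,
$$N^{-m}|\Pi_N(\ep u,\ep v)|=\pi^{-m}e^{-|u-v|^2/2}\Big|1+\sum_{j=1}^J\ep^jp_j(u,v)+\ep^{J+1}R_{NJ}(u,v)\Big|,$$
where $p_j$ is a polynomial in the real coordinates with the parity of $j$, and $|\nabla^lR_{NJ}|\le CN^\delta$ for $|u|+|v|\le b\sqrt{\log N}$. The bounds are uniform in $z_0$.
\item[ii)] For each $a$ there is $b$ such that $|\Pi_N(z,w)|+|\kappa_N(z,w)|=O(N^{-a})$ for $d(z,w)\ge b\,\ep\sqrt{\log N}$.
\end{itemize}
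\end{theo}

\section{The pair correlation function}\label{s-pair}

\subsection{Explicit formula for the scaling limit}
On $\C^m$ with its Euclidean form $\omega$, replace $\Lambda_N$ by $|z-w|^2$ and $\eta_N$ by $\omega/\pi$ in \eqref{kappaN}. Denote the resulting form and function by $V$ and $\kappa(|z-w|)$. For $m=1$ the following formula is Hannay's \cite{Ha}. Other expressions in higher dimensions are given in \cite{BSZ1,BSZ2}.

\begin{prop}\label{model}
With $t=r^2$,
$$\kappa(r)=t^{1-m}\frac{d^2}{dt^2}\big(t^{m+1}g(t)\big),\qquad g(t)=\frac{\rho_\infty^2}m\sum_{j=1}^k\binom kj\frac{(e^t-1)^{-j}}{m-j+1}.$$
\end{prop}

\begin{proof}
Let $e_{ab}=\frac i2dz_a\wedge d\bar z_b$ and $e'_{cd}=\frac i2dw_c\wedge d\bar w_d$. These forms commute, and we omit wedge signs. Put $A=\sum e_{ab}e'_{ba}$, $B=\omega\boxtimes\omega$ and $W=A+B$. Write $w-z=\sqrt t\,\xi$ with $|\xi|=1$, and let $x(t)=4\pi^2q''(t)=(e^t-1)^{-1}$. Differentiation gives
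$$\pi^2V=xW+tx'D+t^2x''E,$$
where
\begin{align*}
D&=\sum(\delta_{ab}\bar\xi_c\xi_d+\delta_{cd}\bar\xi_a\xi_b+\delta_{ad}\bar\xi_c\xi_b+\delta_{cb}\bar\xi_a\xi_d)\,e_{ab}e'_{cd},\\
E&=\sum\bar\xi_a\xi_b\bar\xi_c\xi_d\,e_{ab}e'_{cd}.
\end{align*}
For $\xi=(1,0,\dots,0)$ we have $E=e_{11}e'_{11}$ and
$$D=\sum_a e_{aa}e'_{11}+\sum_a e_{11}e'_{aa}+\sum_a e_{a1}e'_{1a}+\sum_a e_{1a}e'_{a1}.$$
The first two sums have product $EB$, and the last two have product $EA$. Every other product repeats a differential. Hence $D^2=2EW$ and $DE=E^2=0$, and by unitary invariance this holds for all $\xi$. Therefore
$$(\pi^2V)^j=W^{j-1}\big[x^jW+t(x^j)'D+t^2(x^j)''E\big].$$

After multiplication by $B^{m-j}$, each term has top degree and is independent of $\xi$. We may thus replace $D$ and $E$ by their averages over the unit sphere, which are $\frac2mW$ and $\frac1{m(m+1)}W$. This gives
$$(\pi^2V)^jB^{m-j}=\frac{t^{1-m}(t^{m+1}x^j)''}{m(m+1)}\,W^jB^{m-j}.$$

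A term $e_{a_1b_1}e'_{b_1a_1}\cdots e_{a_lb_l}e'_{b_la_l}B^{m-l}$ vanishes unless the $a_i$ are distinct and the $b_i$ are a permutation of them. In that case the sign of the permutation occurs twice, and the term equals $(m-l)!^2\,dV\boxtimes dV$ (compare \cite[\S4.1]{SZ2}). Since $B^m=m!^2\,dV\boxtimes dV$, we get $A^lB^{m-l}=\binom ml^{-1}B^m$. Using $\binom ml^{-1}=(m+1)\int_0^1s^l(1-s)^{m-l}ds$, we obtain
$$W^jB^{m-j}=\sum_{l=0}^j\binom jl\binom ml^{-1}B^m=\frac{m+1}{m-j+1}\,B^m.$$
Substitution in \eqref{kappaN} completes the proof.
\end{proof}

The function $t^{m+1}g(t)$ is smooth on $[0,\infty)$, vanishes at $0$, and decays exponentially together with its derivatives. In particular $\kappa(r)=O(r^{2-2m})$ near $0$. Two integrations by parts give, for $s>0$,
\begin{equation}\label{moments}
I_s:=\int_0^\infty\kappa(r)\,r^{n-1+s}\,dr=\frac{s(s-2)}8\int_0^\infty g(t)\,t^{m-1+s/2}\,dt.
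\end{equation}
Thus
$$I_1<0,\qquad I_2=0,\qquad I_3>0.$$
If $k=m$, we also have
\begin{equation}\label{mass}
\int_{\C^m}\kappa(|v|)\,dv=-\frac{\pi^m}{(m-1)!}\,(t^{m+1}g)'(0)=-\rho_\infty.
\end{equation}

\subsection{Asymptotics of the pair correlation}
Consider a family of smooth charts $\Psi:\{|y|<r_0\}\subset\R^n\to M$. We call it \emph{admissible} if the charts are uniformly bi-Lipschitz, their derivatives of each order are uniformly bounded, and each $d\Psi_0$ is an isometry. Let
$$\Omega=\{(u,v):\ u\ne v,\ \max(|u|,|v|)\le|u-v|\},\qquad r=|u-v|.$$

\begin{prop}\label{expand}
For charts in an admissible family there are functions $\kappa^{(j)}$ on $\Omega$, with
$$\kappa^{(0)}=\kappa(r),\qquad \kappa^{(j)}(-u,-v)=(-1)^j\kappa^{(j)}(u,v),\qquad|\kappa^{(j)}|\le C_jr^{-2k}e^{-r^2/3},$$
such that for all $J,A$ and all $(u,v)\in\Omega$ with $\ep r<r_0$,
$$\Big|N^{-2k}\kappa_N(\Psi(\ep u),\Psi(\ep v))-\sum_{j<J}\ep^j\kappa^{(j)}(u,v)\Big|\le C_{J,A}\,\ep^Jr^{-2k}(1+r)^{-A}.$$
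In holomorphic coordinates $\zeta$ in which $\omega$ is Euclidean up to $O(|\zeta|^2)$, we have $\kappa^{(1)}=0$.
\end{prop}

\begin{proof}
By Theorem \ref{szego}(ii), it suffices to treat $r\le b\sqrt{\log N}$ for an arbitrary fixed $b$. Put $\lambda_N(u,v)=\Lambda_N(\Psi(\ep u),\Psi(\ep v))$. We take logarithms in Theorem \ref{szego}(i), using one more term than needed in order to absorb $N^\delta$. For $|u|,|v|\le b\sqrt{\log N}$ this gives
\begin{equation}\label{lambda}
\lambda_N=|u-v|^2+\sum_{1\le j<J}\ep^j\ell_j(u,v)+O\big(\ep^J(1+|u|+|v|)^C\big),
\end{equation}
together with all derivatives, where $\ell_j$ is a real polynomial with the parity of $j$. A change of chart $\phi$ replaces $u$ by $\ep^{-1}\phi(\ep u)$. This substitution commutes with $(\ep,u)\mapsto(-\ep,-u)$, so \eqref{lambda} holds in every admissible family. Since $\lambda_N\ge0$ and $\lambda_N(u,u)=0$, the function $\lambda_N$ vanishes to second order on the diagonal. Hence so do the $\ell_j$ and the remainders.

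For a weight $W(r)$, write $F_N\in\acal^\pm(W)$ if there are functions $F^{(j)}$ on $\Omega$ such that $F^{(j)}(-u,-v)=\pm(-1)^jF^{(j)}(u,v)$ and
$$|F^{(j)}|\le C_jW(1+r)^{C_j},\qquad\Big|F_N-\sum_{j<J}\ep^jF^{(j)}\Big|\le C_J\ep^JW(1+r)^{C_J},$$
the latter for all $J$ and $r\le b\sqrt{\log N}$. Under products, both weights and signs multiply. We have $\ep\in\acal^-(1)$, and $c(\ep u,\ep v)\in\acal^+(1)$ for smooth $c$.

By \eqref{lambda} and Taylor's formula, $\lambda_N\in\acal^+(r^2)$ and $\nabla\lambda_N\in\acal^-(r)$, while $\nabla^i\lambda_N$ has weight $1$ and sign $(-1)^i$. For $l\ge2$ we have $|q^{(l)}(t)|\le C_lt^{1-l}e^{-2t/3}$, and $|\lambda_N-r^2|\le r^2/4$ for large $N$. Expanding $q^{(l)}$ about $r^2$ therefore gives
$$q^{(l)}(\lambda_N)\in\acal^+(r^{2-2l}e^{-r^2/2}),\qquad l\ge2.$$

Each coefficient of $N^{-2}V_N$ in the chart has the form
$$\sum_{1\le|\alpha|\le4}\ep^{4-|\alpha|}c_\alpha(\ep u,\ep v)\,\partial^\alpha_{u,v}\,q(\lambda_N).$$
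In a holomorphic frame,
\begin{equation}\label{diast}
\Lambda_N=\log K_N(z,z)+\log K_N(w,w)-\log|K_N(z,w)|^2,
\end{equation}
where $K_N$ is holomorphic in $(z,\bar w)$. Thus $(\ddbar)_z(\ddbar)_w\Lambda_N=0$, and the terms of the chain rule that contain $q'$ cancel. A term containing $q^{(l)}$, $2\le l\le4$, contains at least $2l-4$ first derivatives of $\lambda_N$. So the coefficients of $N^{-2}V_N$ lie in $\acal^+(r^{-2}e^{-r^2/2})$. Those of $N^{-1}\eta_N$ lie in $\acal^+(1)$. By \eqref{kappaN}, $N^{-2k}\kappa_N\in\acal^+(r^{-2k}e^{-r^2/2})$, and its leading term is $\kappa(r)$.

In the coordinates of the last assertion, $\ddbar$ has constant coefficients, so a term of order $\ep$ can only come from $\ell_1$. By \eqref{diast}, $\frac i{2\pi}(\ddbar)_z\Lambda_N=\eta_N$ and $\partial_z\partial_w\Lambda_N=0$. Comparing terms of order $\ep$ gives $\partial_u\bar\partial_u\ell_1=\partial_u\partial_v\ell_1=0$. Thus each $\partial\ell_1/\partial u_a$ is a polynomial in $(u,\bar v)$. It vanishes for $u=v$, hence identically. Since $\ell_1$ is real and vanishes on the diagonal, $\ell_1=0$.
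\end{proof}

For a symmetric kernel $e$ on $M\times M$, put
$$\|e\|_N=\esssup_z\int_M|e(z,w)|\,\big(1+d(z,w)/\ep\big)^2\,dV(w).$$

\begin{cor}\label{approx}
With $r=d(z,w)/\ep$, we have for all $A$ and all $z\ne w$,
\begin{equation}\label{pointwise}
|N^{-2k}\kappa_N(z,w)-\kappa(r)|\le C_A\,\ep^2r^{-2k}(1+r)^{-A}.
\end{equation}
Moreover,
\begin{equation}\label{L1}
\big\|N^{m-2k}\kappa_N-N^m\kappa(d/\ep)\big\|_N\le CN^{-1}\log N.
\end{equation}
\end{cor}

\begin{proof}
Apply Proposition \ref{expand} with $u=0$ and $J=2$ in K\"ahler normal coordinates at $z$. There $r=|v|(1+O(\ep^2|v|^2))$, and $|\kappa'(r)|\le Cr^{-2k-1}e^{-r^2/2}$. This gives \eqref{pointwise} for $r\le b\sqrt{\log N}$. For larger $r$ both terms are negligible. If $k<m$, integration gives \eqref{L1}.

Let $k=m$ and $B=\{w:r<1/N\}$. The complement of $B$ contributes $O(N^{-1}\log N)$ to \eqref{L1}, and $\int_BN^m|\kappa(r)|\,dV=O(N^{-2})$. By \eqref{sumrule} and \eqref{mass}, the integrals over $M$ of $N^{-m}\kappa_N$ and of $N^m\kappa(r)$ both equal $-\rho_\infty+O(N^{-1})$. It follows that $\int_BN^{-m}\kappa_N\,dV=O(N^{-1}\log N)$. Since $\kappa_N\ge-CN^{2m}$, the same bound holds for $\int_BN^{-m}|\kappa_N|\,dV$.
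\end{proof}

\section{Variance in a domain: Proof of Theorem \ref{domain}}\label{s-domain}

\subsection{Sets of finite perimeter}\label{s-finite}
Let $SM$ be the unit sphere bundle with Liouville measure $de\,dV$, and let $G^r$ be the geodesic flow. We regard functions on $M$ as functions on $SM$. For a Borel set $U$, define
$$\Gamma_U(r)=\|\chi_U\circ G^r-\chi_U\|_{L^1(SM)}.$$
This is a Riemannian form of the covariogram, whose relation to perimeter is known in $\R^n$ \cite{Ga}. Since $G^r$ preserves Liouville measure, $\Gamma_U$ is even and subadditive.

If $\per(U)<\infty$, let $\partial^*U$ be the reduced boundary and $\nn$ its outer normal. We use De Giorgi's structure theorem \cite[Ch.~15]{Ma}, which is local and transfers to $M$ through charts. It says that $\partial^*U$ has $(n-1)$-dimensional measure $\per(U)$, that the Gauss--Green formula holds on it, and that for $x\in\partial^*U$ the functions $v\mapsto\chi_U(\exp_xrv)$ converge in $L^1_{loc}$ to $\chi_{\{\langle\nn,v\rangle<0\}}$ as $r\to0$. Set
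$$\delta(x,r)=\int_{|v|<1}\big|\chi_U(\exp_xrv)-\chi_{\{\langle\nn,v\rangle<0\}}\big|\,\frac{|\langle\nn,v\rangle|}{|v|^n}\,dv.$$
Let $\varpi$ be the volume of the unit ball of $\R^{n-1}$. Then $0\le\delta\le2\varpi$, and $\delta(x,r)\to0$ as $r\to0$.

\begin{lem}\label{cov}
For every Borel set, $\per(U)\le C\liminf_{r\to0+}\Gamma_U(r)/r$. If $\per(U)<\infty$, then for $r>0$ below the injectivity radius,
\begin{equation}\label{defect}
\Gamma_U(r)=2\varpi\per(U)\,r-2r\int_{\partial^*U}\delta(x,r)\,dx.
\end{equation}
Consequently $\Gamma_U(r)/r\le2\varpi\per(U)$ for all $r>0$, with equality in the limit $r\to0$.
\end{lem}

\begin{proof}
For a smooth vector field $Y$, let $\phi(z,e)=\langle Y(z),e\rangle$. As $r\to0$,
$$\frac1r\int_{SM}(\chi_U\circ G^r-\chi_U)\,\phi=\int_{SM}\chi_U\,\frac{\phi\circ G^{-r}-\phi}r\longrightarrow-\frac{\vol(S^{n-1})}n\int_U\dv Y\,dV.$$
This proves the first claim.

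For $f\in\ccal^\infty(M)$, let $Y_r(z)=\int_{S_zM}f(\exp_zre)\,e\,de$. For every smooth $\psi$ on $M$, invariance of Liouville measure gives
$$\frac d{dr}\int_{SM}\psi\cdot f\circ G^r=-\int_M\langle\nabla\psi,Y_r\rangle\,dV.$$
Hence $\frac d{dr}\int_{S_zM}f(\exp_zre)\,de=\dv Y_r(z)$. We integrate over $U$, apply Gauss--Green, and integrate in $r$:
$$\int_{SM}\chi_U\,(f\circ G^r-f)=r\int_{\partial^*U}\int_{|v|<1}f(\exp_xrv)\,\frac{\langle\nn,v\rangle}{|v|^n}\,dv\,dx.$$
Now let $f\to\chi_U$ boundedly and almost everywhere. The left side tends to $-\frac12\Gamma_U(r)$, and the inner integral on the right tends to $\delta(x,r)-\varpi$. This proves \eqref{defect}. The last assertion follows from subadditivity and dominated convergence.
\end{proof}

In geodesic polar coordinates about $z$, we have $dV(w)=\mathcal J(z,e,s)s^{n-1}ds\,de$. Setting $\mathcal J=0$ beyond the cut locus, we have $|\mathcal J-1|\le Cs^2$ for all $s>0$. We symmetrize \eqref{basic}, substitute $s=\ep r$, and apply \eqref{pointwise}. The resulting error is at most
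$$C\ep^2\int_0^\infty\Gamma_U(\ep r)\,r^{n-1-2k}(1+r)^{-A}dr.$$
Thus for every set of finite perimeter,
\begin{equation}\label{main}
N^{m-2k}\var X_N(U)=-\frac12\int_0^\infty\kappa(r)\,\Gamma_U(\ep r)\,r^{n-1}dr+O\big(\ep^3\per(U)\big),
\end{equation}
with a constant independent of $U$. By Lemma \ref{cov} and dominated convergence,
\begin{equation}\label{finite}
N^{m-2k+1/2}\var X_N(U)\longrightarrow-\varpi I_1\per(U),\qquad1\le k\le m.
\end{equation}
Comparison with \eqref{SZ} shows that $\nu_{mk}=-\varpi I_1$. For $k=1$, formula \eqref{moments} recovers the value $\frac18\pi^{m-5/2}\zeta(m+\frac12)$ found in \cite{SZ2}.

\subsection{Domains with corners}
In the rest of this section, constants may depend on $U$.

\begin{lem}\label{corner}
If $U$ has piecewise $\ccal^2$ boundary and no cusps, then for some constant $\beta$ and all $r>0$,
$$\Gamma_U(r)=2\varpi\vol_{n-1}(\partial U)\,r-\beta r^2+O(r^3).$$
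\end{lem}

\begin{proof}
Since $\Gamma_U$ is bounded, we may assume that $r$ is small. We shall use the following estimate, valid uniformly over affine hyperplanes $P\subset\R^n$:
\begin{equation}\label{slab}
\int_{\{|v|<1,\ \dist(v,P)\le\eta|v|\}}|v|^{1-n}dv\le C\eta.
\end{equation}
It holds because the region meets $\{2^{-j-1}\le|v|<2^{-j}\}$ in a set of volume $O(\eta2^{-jn})$.

Let $\phi$ be a $\ccal^2$ chart that identifies $\overline U$ locally with a polyhedral cone $K$. Fix a finite arrangement of hyperplanes such that $K$ is a union of its cells. In the chart, $\partial U$ is a union of closed $(n-1)$-cells $F$, each having $K$ on exactly one side. In particular $\per(U)=\vol_{n-1}(\partial U)$. The area Jacobian of $\phi^{-1}$ on $F$ is Lipschitz. So by \eqref{defect} and a partition of unity, it suffices to prove that
\begin{equation}\label{goal}
\int_F\psi(y)\,\delta(\phi^{-1}y,r)\,dy=\beta'r+O(r^2)
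\end{equation}
for each Lipschitz function $\psi$ with compact support in the chart.

Let $A(y)$ be the matrix of $d\phi$ at $x=\phi^{-1}y$ in a smooth orthonormal frame. It is Lipschitz in $y$, and
\begin{equation}\label{linear}
\phi(\exp_xrv)=y+rA(y)v+O(r^2|v|^2).
\end{equation}
Let $H$ be the half-space that agrees with $K$ near interior points of $F$. For $y\in F$ and an invertible matrix $A$, let $\nn_A$ be the outer unit normal of $A^{-1}(H-y)$, and set
$$\delta_0(y,A,r)=\int_{|v|<1}|\chi_K-\chi_H|(y+rAv)\,\frac{|\langle\nn_A,v\rangle|}{|v|^n}\,dv.$$
If $\chi_K$ differs at two points, then the segment joining them meets a hyperplane of the arrangement. Hence \eqref{slab} and \eqref{linear} give
\begin{equation}\label{freeze}
\begin{aligned}
|\delta(x,r)-\delta_0(y,A(y),r)|&\le Cr,\\
|\delta_0(y,A,r)-\delta_0(y,A',r)|&\le C|A-A'|,
\end{aligned}
\end{equation}
for $A,A'$ in a compact set of invertible matrices.

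Let $\partial F$ be the relative boundary of $F$, and take $C_0$ large. If $\dist(y,\partial F)>C_0r$, then $K$ agrees with $H$ at all the points \eqref{linear} with $|v|<1$. The integrand of $\delta(x,r)$ is then supported where $|\langle\nn,v\rangle|\le Cr|v|^2$, so $\delta(x,r)\le Cr^2$ by \eqref{slab}. It remains to integrate over the strip $\dist(y,\partial F)\le C_0r$, which meets the support of $\psi$ in measure $O(r)$.

Let $\Sigma$ be the union of the cells of dimension at most $n-3$; it is empty if $n=2$. For each $(n-2)$-face $F'$ of $F$, with inner unit normal $\mathbf m$ in $F$, consider the prism
$$\{y'+s\mathbf m:\ y'\in F',\ \dist(y',\Sigma)>C_1r,\ 0<s\le C_0r\}.$$
Such a point $y'$ has distance at least $cC_1r$ from every hyperplane of the arrangement that does not contain $F'$. So for $C_1$ large, the prisms are disjoint and lie in the strip. They cover it except for points within $O(r)$ of $\Sigma$, and these have measure $O(r^2)$.

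On the ball of radius $cC_1r$ about $y'$, the set $K-y'$ agrees with a cone that does not depend on $y'$. Thus on the prism,
$$\delta_0(y'+s\mathbf m,A,r)=\delta_{F'}(s/r,A)$$
for a fixed bounded function $\delta_{F'}$. By \eqref{freeze}, replacing $\psi(y)\delta(x,r)$ with $\psi(y')\delta_{F'}(s/r,A(y'))$ changes the integrand by $O(r)$. We obtain \eqref{goal} with
$$\beta'=\sum_{F'}\int_{F'}\psi(y')\int_0^{C_0}\delta_{F'}(\sigma,A(y'))\,d\sigma\,dy'.\qedhere$$
\end{proof}

Inserting Lemma \ref{corner} in \eqref{main} gives
$$N^{m-2k}\var X_N(U)=\nu_{mk}\vol_{n-1}(\partial U)\,\ep+\tfrac12\beta I_2\,\ep^2+O(\ep^3).$$
Since $I_2=0$, this proves Theorem \ref{domain}(i).

\subsection{The complete expansion}
Let $\partial U$ be smooth. For $x\in\partial U$, $\eta\in T_x\partial U$ and $\tau\in\R$, set
$$\Psi_x(\eta,\tau)=\exp_y(\tau\nn(y)),\qquad y=\exp^{\partial U}_x\eta.$$
For small $r_0$ these charts form an admissible family. With $u=(0,\sigma)$ and $v=(\eta,\tau)$, the map $(x,\sigma,\eta,\tau)\mapsto(\Psi_x(u),\Psi_x(v))$ parametrizes a neighborhood of $\{(x,x):x\in\partial U\}$ in $M\times M$. Let $\mathcal J_x(u,v)$ be its Jacobian, which is smooth.

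The two points lie on opposite sides of $\partial U$ exactly when $\sigma\tau<0$, and then $(u,v)\in\Omega$. The pairs in $U\times U^c$ outside this neighborhood are at a positive distance from the diagonal. So \eqref{basic} gives, after scaling,
\begin{multline*}
\var X_N(U)=-\frac{\ep^{n+1}}2\int_{\partial U}\int_{\sigma\tau<0,\ \ep|u-v|<r_0}\kappa_N(\Psi_x(\ep u),\Psi_x(\ep v))\\
\times\mathcal J_x(\ep u,\ep v)\,d\sigma\,d\eta\,d\tau\,dx+O(N^{-\infty}).
\end{multline*}
Insert Proposition \ref{expand} and the Taylor expansion of $\mathcal J_x$. On the region of integration, $|u-v|\asymp|(\sigma,\eta,\tau)|$. This region has dimension $n+1>2k$, so all terms and remainders are integrable. We may drop the restriction $\ep|u-v|<r_0$ in each term at a cost of $O(N^{-\infty})$.

The coefficient of $\ep^j$ in the integrand has parity $(-1)^j$, and the region $\sigma\tau<0$ is symmetric about the origin. Hence the odd terms integrate to zero. This proves the expansion in Theorem \ref{domain}(ii).

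\subsection{Optimality of the remainder}
In normal coordinates $(y',y_n)$ at $x\in\partial U$, the boundary is a graph $y_n=\pm\frac12\II(y',y')+O(|y'|^3)$. In the integral defining $\delta(x,r)$, the variable $v_n$ therefore runs between $0$ and $\pm\frac r2\II(v',v')+O(r^2|v'|^3)$. Thus
\begin{align*}
\frac{\delta(x,r)}{r^2}\longrightarrow\frac18\int_{|v'|<1}\frac{\II(v',v')^2}{|v'|^n}\,dv'&=\frac1{24}\int_{S^{n-2}}\II(e,e)^2de\\
&=\frac{\varpi}{24(n+1)}\big((\tr\II)^2+2|\II|^2\big),
\end{align*}
and $\delta(x,r)\le Cr^2$ uniformly. By \eqref{defect},
$$\Gamma_U(r)=2\varpi\vol_{n-1}(\partial U)\,r-\frac{\varpi r^3}{12(n+1)}\int_{\partial U}\big((\tr\II)^2+2|\II|^2\big)+o(r^3)$$
as $r\to0$, and the remainder is $O(r^3)$ for all $r>0$. Substituting in \eqref{main} and using dominated convergence, we obtain \eqref{a1} with
$$\mu_{mk}=\frac{\varpi I_3}{24(2m+1)}>0.$$
The constant $C$ in \eqref{a1} is the one in \eqref{main}, so it is independent of $U$. This completes the proof of Theorem \ref{domain}.\qed

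\section{Variance in a Borel set: Proof of Theorems \ref{borel} and \ref{volume}}\label{s-borel}

For a Borel set $U$ and $R>0$, let
$$\ecal_R(U)=R^{-n}\vol\{(z,w)\in U\times U^c:\ d(z,w)<R\}.$$
Let $\Delta\le0$ be the Laplace--Beltrami operator and $H_\tau(z,w)$ the kernel of $e^{\tau\Delta}$. Put $H^0_\tau=(4\pi\tau)^{-m}e^{-d^2/4\tau}$. The short-time expansion of $H_\tau$ can be differentiated in $\tau$, and its leading term is $H^0_\tau\cdot(1+O(d^2))$ \cite[\S2.5]{BGV}. Hence for $0<\tau\le1$ and all $A$,
\begin{gather}
H_\tau\ge c\,\tau^{-m}\quad\text{if }d\le2\sqrt\tau,\label{heatlow}\\
|\tau^2\partial_\tau^2(H_\tau-H^0_\tau)|\le C_A\tau^{1-m}(1+d/\sqrt\tau)^{-A}.\label{heat}
\end{gather}

\begin{lem}\label{energy}
Uniformly over Borel sets $U$:
\begin{itemize}
\item[i)] $\Gamma_U(R)+\ecal_R(U)\le C(1+R/\ep)\,\ecal_\ep(U)$ for all $R>0$;
\item[ii)] $\int_U\int_{U^c}|e|\le C\|e\|_N\,\ecal_\ep(U)$ for every symmetric kernel $e$;
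\item[iii)] $\ecal_\ep(U)\le C\|\chi_U-e^{\Delta/N}\chi_U\|_{L^2}^2$.
\end{itemize}
\end{lem}

\begin{proof}
In polar coordinates,
\begin{equation}\label{polar}
\ecal_R(U)\le CR^{-n}\int_0^R\Gamma_U(r)\,r^{n-1}dr,
\end{equation}
and the reverse inequality holds with another constant when $R$ is small. For $0\le r\le\ep/4$, average the inequality $\Gamma_U(r)\le\Gamma_U(s+r)+\Gamma_U(s)$ over $s\in[\ep/2,3\ep/4]$. This gives $\Gamma_U(r)\le C\ecal_\ep(U)$. Subadditivity and \eqref{polar} now give (i).

Let $\theta_R(z)=R^{-n}\int_{B(z,R)}|\chi_U(z)-\chi_U(y)|\,dV(y)$, so that $\int\theta_R\,dV=2\ecal_R(U)$. Suppose that $z\in U$, $w\in U^c$ and $d(z,w)<R\le2\diam M$. For every $y$, exactly one of $\chi_U(z),\chi_U(w)$ differs from $\chi_U(y)$. Integrating over $y\in B(z,R)$ gives
\begin{equation}\label{either}
\theta_{2R}(z)+\theta_{2R}(w)\ge c.
\end{equation}

For (ii), split $U\times U^c$ into the piece $d<\ep$ and the pieces $2^{j-1}\ep\le d<2^j\ep$, $j\ge1$. By \eqref{either} and (i), the $j$-th piece contributes at most
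$$C4^{-j}\|e\|_N\,\ecal_{2^{j+1}\ep}(U)\le C2^{-j}\|e\|_N\,\ecal_\ep(U),\qquad j\ge0.$$

For (iii), square \eqref{either} with $R=\ep$ and integrate. This gives $\ecal_\ep(U)\le C\|\theta_{2\ep}\|_{L^2}^2$. For fixed $z$, the difference $\chi_U(z)-\chi_U(y)$ has constant sign. So by \eqref{heatlow},
$$|\chi_U-e^{\Delta/N}\chi_U|(z)=\int_MH_{1/N}(z,y)\,|\chi_U(z)-\chi_U(y)|\,dV(y)\ge c\,\theta_{2\ep}(z).\qedhere$$
\end{proof}

\subsection{A spectral formula for the variance}
Since $(e^t-1)^{-j}=\sum_{l\ge1}\binom{l-1}{j-1}e^{-lt}$, we have $g(t)=\sum_{l\ge1}\alpha_le^{-lt}$ with positive coefficients $\alpha_l\asymp l^{k-1}$. Define
$$S(\lambda)=\sum_{l\ge1}\alpha_l\Big(\frac\pi l\Big)^m\Big(\frac\lambda{4l}\Big)^2e^{-\lambda/4l},\qquad\lambda\ge0.$$
This function is bounded, and it is positive for $\lambda>0$. If $k=m$, then
\begin{equation}\label{Slow}
S(\lambda)\ge c\min(1,\lambda^2)\ge c\,(1-e^{-\lambda})^2.
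\end{equation}
To see this, keep the term $l=1$ when $\lambda\le1$, and the terms $\lambda\le l\le2\lambda$ when $\lambda\ge1$.

\begin{prop}\label{spectral}
For $1\le k\le m$, uniformly over Borel sets $U$,
$$N^{m-2k}\var X_N(U)=\big\langle S(-\Delta/N)\chi_U,\chi_U\big\rangle+O\Big(\frac{\log N}N\,\ecal_\ep(U)\Big).$$
\end{prop}

\begin{proof}
Let $\phi(s)=\big(s^2-2(m+1)s+m(m+1)\big)e^{-s}$. Direct differentiation gives
$$t^{1-m}(t^{m+1}e^{-lt})''=\phi(lt),\qquad\tau^2\partial_\tau^2H_\tau^0=(4\pi\tau)^{-m}\phi(d^2/4\tau).$$
Put $\tau_l=1/(4lN)$. By Proposition \ref{model}, off the diagonal,
$$\sum_{l\ge1}\alpha_l(\pi/l)^m\,\big[\tau^2\partial_\tau^2H_\tau\big]_{\tau=\tau_l}=N^m\kappa(d/\ep)+e_N,$$
where by \eqref{heat},
$$\|e_N\|_N\le C\sum_l\alpha_ll^{-m}\tau_l\le C/N.$$

The operator $(\tau\Delta)^2e^{\tau\Delta}$ has kernel $\tau^2\partial_\tau^2H_\tau$ and annihilates constants. Hence for real $f\in\ccal^\infty(M)$,
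$$\big\langle(\tau\Delta)^2e^{\tau\Delta}f,f\big\rangle=-\frac12\iint(f(z)-f(w))^2\,\tau^2\partial_\tau^2H_\tau.$$
The integrand has $L^1$ norm $O_f(\tau)$, so we may sum over $l$ to get
$$\big\langle S(-\Delta/N)f,f\big\rangle=-\frac12\iint(f(z)-f(w))^2\big[N^m\kappa(d/\ep)+e_N\big].$$
Both sides are continuous on $L^2(M)$, since $S$ is bounded and the bracket has finite $\|\cdot\|_N$ norm. The identity therefore holds for $f=\chi_U$. Compare it with \eqref{basic}, using \eqref{L1} and Lemma \ref{energy}(ii).
\end{proof}

\subsection{The point case}
Let $k=m$. By \eqref{L1}, $\|N^{-m}\kappa_N\|_N\le C$, so \eqref{basic} and Lemma \ref{energy}(ii) give $N^{-m}\var(\ncal_N^U)\le C\ecal_\ep(U)$. In the other direction, Proposition \ref{spectral}, \eqref{Slow} and Lemma \ref{energy}(iii) give
$$N^{-m}\var(\ncal_N^U)\ge\big(c-CN^{-1}\log N\big)\,\ecal_\ep(U).$$
This proves \eqref{two}.

If $\per(U)<\infty$, Theorem \ref{borel} is \eqref{finite}. If $\per(U)=\infty$, then by Lemma \ref{energy}(i) and Lemma \ref{cov},
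$$N^{1/2-m}\var(\ncal_N^U)\ge c\,\Gamma_U(\ep)/\ep\longrightarrow\infty.$$
This completes the proof of Theorem \ref{borel}.\qed

\subsection{Zero sets of positive dimension}
Let $k<m$. The limit in Theorem \ref{volume}(i) is \eqref{finite}, and asymptotic normality is proved in \S\ref{s-cum}.

For (ii), suppose that $v_N(U)$ is bounded. Constants may now depend on this bound. Let $\mu$ be the spectral measure of $\chi_U$ for $-\Delta$. We have $\ecal_\ep(U)\le C$, and $S\ge c$ on $[1,2]$. So Proposition \ref{spectral} gives $\mu([N,2N])\le CN^{-1/2}$ for all large $N$. By Lemma \ref{energy}(i) and \eqref{heatlow},
\begin{align*}
c\,\Gamma_U(\ep)\le\int_U\int_{U^c}H_{\ep^2}&=\int(1-e^{-\ep^2\lambda})\,d\mu(\lambda)\\
&\le C\ep^2+C\sum_{j\ge0}\min(1,2^j\ep^2)\,2^{-j/2}\le C\ep.
\end{align*}
By Lemma \ref{cov}, $\per(U)<\infty$.

For (iii), recall that the Borel sets modulo null sets form a complete metric space without isolated points. For bounded $f$, let
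$$v_N(f)=N^{m-2k+1/2}\iint f(z)f(w)\,\kappa_N(z,w).$$
By Theorem \ref{pair}, $v_N(\chi_U)=v_N(U)$. Since $\kappa_N\in L^1$, the form $v_N$ is continuous along bounded weak-$*$ convergent sequences. In particular, the set
$$O_j=\{U:\ v_N(U)<1/j\text{ for some }N\ge j\}$$
is open.

It is also dense. Given $U$, choose a smooth $f$ with $0\le f\le1$ that is close to $\chi_U$ in $L^1$. By \eqref{sumrule} and \eqref{pointwise},
$$v_N(f)=-\tfrac12N^{m-2k+1/2}\iint(f(z)-f(w))^2\kappa_N=O_f(N^{-1/2}).$$
Fix $N\ge j$ with $v_N(f)<1/j$. By subdividing $M$ finely, choose sets $U_i$ with $\chi_{U_i}\to f$ weak-$*$. Then $U_i\in O_j$ for large $i$, and
$$\vol(U\triangle U_i)=\int_U(1-\chi_{U_i})+\int_{U^c}\chi_{U_i}\longrightarrow\|f-\chi_U\|_{L^1}.$$

Hence the sets with $0<\vol(U)<\vol(M)$ and $\liminf v_N(U)=0$ form a residual family. They have infinite perimeter by (i), and then $\limsup v_N(U)=\infty$ by (ii).\qed

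\section{Cumulants: Completion of the proof of Theorem \ref{uniform}}\label{s-cum}

Let $1\le k\le m$ and $Y=N^{m-k}X_N$. We shall prove that for $p\ge2$, $N\ge N_p$ and all Borel sets $U$,
\begin{equation}\label{cumE}
|\cum_pY(U)|\le C_pN^m\ecal_\ep(U).
\end{equation}
In \S\S\ref{s-compare}--\ref{s-cluster}, all distances, volumes and $L^2$ norms refer to the metric $N\omega$. This rescaling does not change the law of the zero set, whose volume measure is now $Y$. By Theorem \ref{szego}, the kernel of the orthogonal projection $\Pi$ onto $H^0(M,L^N)$ is $O((1+d)^{-A})$ for every $A$.

\subsection{Comparison of correlation functions}\label{s-compare}
For $N\ge N_p$, sections of $L^N$ separate $1$-jets at any $p$ distinct points $\zz=(z_1,\dots,z_p)$. So the covariance matrix $\Sigma_\zz$ of these jets is invertible. The Kac--Rice formula \cite[\S2]{BSZ1} states that on tuples of distinct points, $\E(Y^{\otimes p})$ has density $\rho(\zz)=\rcal(\Sigma_\zz)$, where
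$$\rcal(\Sigma)=\int D_\Sigma(0,\xi)\prod_{i=1}^p\det(\xi_i\xi_i^*)\,d\xi.$$
Here $D_\Sigma$ is the joint density of $k$ independent complex Gaussian vectors with covariance $\Sigma$. It is evaluated where all values are $0$ and the derivatives at $z_i$ form the $k\times m$ matrix $\xi_i$.

A change of variables gives $\rcal(t\Sigma)=\rcal(\Sigma)$ for $t>0$. If $\Sigma\le\Sigma'$, then $D_\Sigma\le(\det\Sigma'/\det\Sigma)^kD_{\Sigma'}$. Therefore, as in \cite{NS2},
\begin{equation}\label{compare}
a^{-1}\Sigma'\le\Sigma\le a\Sigma'\quad\Longrightarrow\quad\rcal(\Sigma)\le a^{2kp(m+1)}\rcal(\Sigma').
\end{equation}

\begin{lem}\label{extend}
Let $N\ge N_p$ and $O=\bigcup_{i=1}^pB(z_i,1)$. For every holomorphic section $\sigma$ of $L^N$ over $O$, there is $\tilde\sigma\in H^0(M,L^N)$ with the same $1$-jets at the $z_i$ and $\|\tilde\sigma\|\le C_p\|\sigma\|_{L^2(O)}$.
\end{lem}

\begin{proof}
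Choose a smooth function $\vartheta\le0$ on $(0,\infty)$ that equals $\log t$ near $0$ and vanishes for $t\ge1$. Let $u^{(i)}$ be $\sqrt N$ times holomorphic normal coordinates for $\omega$ at $z_i$, and put
$$\psi=(m+1)\sum_i\vartheta\big(|u^{(i)}|^2/R^2\big).$$
Then $i\ddbar\psi\ge-CpR^{-2}N\omega$. Fix $R$ large in terms of $p$. For large $N$,
$$iN\Theta_h+\operatorname{Ric}(\omega)+i\ddbar\psi\ge N\omega.$$
Under this inequality, the H\"ormander--Demailly theorem \cite{De} solves $\bar\partial\tau=\alpha$ for every $\bar\partial$-closed $L^N$-valued $(0,1)$-form $\alpha$, with $\int|\tau|^2e^{-\psi}\le C\int|\alpha|^2e^{-\psi}$.

Take a cutoff $\chi$ supported in $O$, equal to $1$ on $\bigcup B(z_i,\frac12)$, with $|d\chi|\le C_p$. Let $\alpha=\bar\partial(\chi\sigma)$. On the support of $\alpha$ we have $e^{-\psi}\le C_p$. So
$$\|\tau\|^2\le\int|\tau|^2e^{-\psi}\le C_p\|\sigma\|_{L^2(O)}^2.$$
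Near $z_i$ the section $\tau$ is holomorphic and $e^{-\psi}\ge c|u^{(i)}|^{-2m-2}$. Hence $\tau$ vanishes to second order at $z_i$, and we take $\tilde\sigma=\chi\sigma-\tau$.
\end{proof}

\begin{lem}\label{local}
For each $R$ and all large $N$,
$$\esssup_{z_1}\int_{\diam\zz\le R}\rho(\zz)\,dz_2\cdots dz_p\le C_{p,R}.$$
\end{lem}

\begin{proof}
Use rescaled coordinates $u$ about any point, and a holomorphic frame of $L^N$ whose norm is comparable to $1$ on each fixed polydisc. Let $\mathbb D$ be a fixed polydisc containing the ball of radius $R+1$. On $\mathbb D$ the metric is comparable to the Euclidean one. We may therefore use Euclidean volumes and ordinary jets.

We compare our ensemble with the $\mathrm{SU}(m+1)$ ensemble of polynomials in $u$ of the fixed degree $m(2p-1)$. In either ensemble, the quadratic form $\Sigma_\zz^{-1}$ assigns to a collection of jets the least squared norm of an element having those jets. By Lemma \ref{extend}, the jets of a polynomial at $\zz\in\mathbb D^p$ are realized by a section whose norm is at most $C$ times larger.

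Conversely, given a section, apply Hermite interpolation in each variable in turn. As nodes take the corresponding coordinates of the $p$ points, each counted twice. The result is a polynomial of degree at most $2p-1$ in each variable with the same $1$-jets at $\zz$. By Hermite's contour formula on a larger polydisc, its norm is at most $C$ times that of the section, uniformly in the nodes.

The two covariance matrices are thus uniformly comparable, and \eqref{compare} gives $\rho\le C\rho^{\rm pol}$ on $\mathbb D^p$. For the polynomial ensemble, the zero set has constant Fubini--Study volume, so $Y^{\rm pol}(\mathbb D)\le C$ almost surely. Hence for Borel sets $E\subset\mathbb D$,
$$\int_{E\times\mathbb D^{p-1}}\rho\le C\,\E\big[Y^{\rm pol}(E)\,Y^{\rm pol}(\mathbb D)^{p-1}\big]\le C\,\E\,Y^{\rm pol}(E)\le C\vol(E).$$
Since $E$ and the center are arbitrary, the lemma follows.
\end{proof}

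\subsection{Clustering}\label{s-cluster}

\begin{lem}\label{cluster}
Given $p$ and $A>0$, there is $\ell_0$ with the following property for $N\ge N_p$. If a tuple $\zz$ of at most $p$ points splits into groups $\zz',\zz''$ at distance at least $\ell\ge\ell_0$, then
$$\rho(\zz)=\rho(\zz')\,\rho(\zz'')\,\big(1+O(\ell^{-A})\big).$$
\end{lem}

\begin{proof}
Let $v',v''\in H^0(M,L^N)$ represent linear functionals of the $1$-jets at $\zz'$ and $\zz''$ respectively. Let $O',O''$ be the unit neighborhoods of the two groups. By Lemma \ref{extend},
$$|\langle\sigma,v'\rangle|\le C\|v'\|\,\|\sigma\|_{L^2(O')}\qquad\text{for all }\sigma\in H^0(M,L^N).$$
So $v'=\Pi\phi'$ for some $\phi'$ supported in $O'$ with $\|\phi'\|\le C\|v'\|$. Likewise $v''=\Pi\phi''$. The sets $O',O''$ have bounded volume, so the decay of the kernel gives
$$|\langle v',v''\rangle|=|\langle\Pi\phi',\phi''\rangle|\le C\ell^{-A}\|v'\|\,\|v''\|.$$
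Thus $\Sigma_\zz$ lies between $(1\pm C\ell^{-A})(\Sigma_{\zz'}\oplus\Sigma_{\zz''})$. Since $\rcal$ is multiplicative on direct sums, the lemma follows from \eqref{compare}.
\end{proof}

The truncated correlation function is
$$\rho_p^T(\zz)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\rho(\zz_B),$$
where $\pi$ runs over the partitions of $\{1,\dots,p\}$. A tuple of diameter $D$ splits into two groups at distance at least $D/p$. Suppose that $D\ge p\ell_0$, and replace each $\rho(\zz_B)$ by $\rho(\zz'_B)\rho(\zz''_B)$. The resulting sum is zero, by the algebraic identity that makes mixed cumulants of independent families vanish. Lemma \ref{cluster} bounds the error. Applying that lemma again to split every block of diameter greater than $p\ell_0$, we get for all $\zz$,
$$|\rho_p^T(\zz)|\le C(1+\diam\zz)^{-A}\sum_\pi\prod_{B\in\pi}\rho(\zz_B)\,\chi_{\{\diam\zz_B\le p\ell_0\}}.$$
Fix $z_1$ and $T\ge1$. By Lemma \ref{local}, the integral of the last sum over $\{\diam\zz\le T\}$ is $O(T^{n(p-1)})$. Taking $A>n(p-1)+2$ and summing over dyadic $T$ gives
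\begin{equation}\label{trunc}
\esssup_{z_1}\int(1+\diam\zz)^2\,|\rho_p^T(\zz)|\,dz_2\cdots dz_p\le C_p.
\end{equation}

\subsection{Conclusion}
Since $Y(U)+Y(U^c)$ is constant,
$$\cum_pY(U)=-\cum\big(Y(U),\dots,Y(U),Y(U^c)\big).$$
If $k<m$, the measure $Y$ has no atoms, and the mixed cumulant equals $\int_{U^{p-1}\times U^c}\rho_p^T$. If $k=m$, the usual relation between cumulants and factorial cumulants shows that it equals
$$\sum_{j=1}^{p-1}\genfrac\{\}{0pt}{}{p-1}{j}\int_{U^j\times U^c}\rho^T_{j+1},$$
where the coefficients are Stirling numbers of the second kind.

Let $e_j(z,w)$ be the integral of $|\rho^T_{j+1}|$ over all but two variables, with respect to the rescaled volume. It is symmetric. In the original metric, \eqref{trunc} gives $\|N^me_j\|_N\le C$. By Lemma \ref{energy}(ii), each of the integrals above is bounded in absolute value by
$$N^m\int_U\int_{U^c}N^me_j\,dV\,dV\le CN^m\ecal_\ep(U).$$
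This proves \eqref{cumE}. Together with \eqref{two} it gives \eqref{cum}, and Theorem \ref{uniform} is proved.\qed

\begin{proof}[Proof of Corollary \ref{clt}]
The variances are positive by \eqref{two} and the connectedness of $M$. If they tend to infinity, then by \eqref{cum} every cumulant of order $p\ge3$ of the normalized variable tends to zero. The method of moments gives the normal limit. If they stay bounded along a subsequence, then the normalized variables lie on arithmetic progressions whose spacing is bounded below. They cannot then converge to a continuous law. For a fixed set, the variance tends to infinity by Theorem \ref{borel}.
\end{proof}

Finally, let $k<m$ and $0<\per(U)<\infty$. By \eqref{finite}, $\var Y(U)\asymp N^{m-1/2}$. By \eqref{cumE}, \eqref{polar} and Lemma \ref{cov}, all higher cumulants of $Y(U)$ are $O(N^{m-1/2})$. So $X_N(U)$ is asymptotically normal, which completes the proof of Theorem \ref{volume}.\qed

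\end{document}
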